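\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ez}{\mathbf{e}}
\newcommand{\Ai}{A^{\mathrm{i}}}
\newcommand{\Ao}{A^{\mathrm{o}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\usepackage{mathrsfs}

\title{\scshape Bound Travelling Waves of the\\ Many-Body Maxwell-Schr\"odinger System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
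\maketitle

\begin{abstract}
We consider $N$ quantum particles that interact through Coulomb forces and
through the classical electromagnetic field that they generate. We prove that
this many-body Maxwell-Schr\"odinger system has travelling wave solutions at all
speeds sufficiently close to the speed of light, provided that no subsystem is
electrically neutral. In particular, any number of electrons can move together
as an exponentially localized bound cluster. The particle number, the masses,
the statistics and the size of the charges are arbitrary. For positive atomic
ions we obtain travelling waves at every nonzero speed below that of light.
Finally, we show that at small speeds neither a system of like charges nor the
hydrogen atom has a travelling ground state.
\end{abstract}

\section{Introduction}

Let $N$ particles, labelled by $\cN=\{1,\dots,N\}$, have masses $m_j>0$ and
charges $Q_j\in\R\setminus\{0\}$. In Coulomb gauge and Gaussian units with
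$\hbar=c=1$, the many-body Maxwell-Schr\"odinger system for their wave function
$\Psi$ and the vector potential $\mathsf A$ reads
\begin{equation}\label{MS}
\begin{split}
(\partial_t^2-\Delta)\mathsf A&=4\pi PJ[\Psi,\mathsf A],\\
i\partial_t\Psi&=\Bigl(\sum_{j}\frac{1}{2m_j}D_{j,\mathsf A}^2
 +\sum_{i<j}\frac{Q_iQ_j}{|x_i-x_j|}\Bigr)\Psi,\\
\dv\mathsf A&=0.
\end{split}
\end{equation}
Here $D_{j,A}=-i\nabla_j-Q_jA(x_j)$, and $P$ is the projection onto divergence
free fields. The current and charge densities are
\[
J[\psi,A](x)=\sum_j\frac{Q_j}{m_j}\re\int\overline\psi\,D_{j,A}\psi\,\Big|_{x_j=x},
\qquad
\rho_\psi(x)=\sum_jQ_j\int|\psi|^2\,\Big|_{x_j=x},
\]
where one integrates over the remaining positions and sums over spins. Each
particle may have finitely many spin states, which are not coupled to the field.
Any group of identical particles may be required to obey Fermi or Bose
statistics. The field energy is sometimes added to the Hamiltonian in
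\eqref{MS}; this changes only the phase of $\Psi$.

The Cauchy problem for Maxwell-Schr\"odinger equations with a one-particle wave
function has a long history, see \cite{GNS,BT} and the references there. For the
many-body system, Petersen \cite{Pet} proved local existence and uniqueness, and
Kieffer \cite{Kie} constructed global weak solutions of the Pauli version.
Travelling waves were found by Petersen and Solovej \cite{PS} for $N=1$, at every
nonzero speed below that of light. To our knowledge, no travelling wave of
\eqref{MS} has been known for any $N\geq2$. Moving atoms and ions have been
studied for the quantized field with an ultraviolet cutoff \cite{AGG,LMS}, which
is a different, linear problem. Closest to our method is the work on the
Pekar-Tomasevich model of $N$ polarons. Lewin \cite{Lew} proved that van der
Waals forces bind polarons when the induced attraction exactly balances the
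Coulomb repulsion, and Anapolitanos and Griesemer \cite{AG} extended this to
constant magnetic fields. Frank, Lieb, Seiringer and Thomas \cite{FLST} proved
that binding fails for strong repulsion.

By rotation invariance we may let the motion be along $\ez=(0,0,1)$. We write
$x=(y,z)\in\R^2\times\R$ and $A=(A_\perp,A_3)$. A \emph{travelling wave} with
speed $v$ is a distributional solution of \eqref{MS} of the form
\begin{equation}\label{TW}
\begin{split}
\Psi(t,x_1,\dots,x_N)&=e^{-i\omega t}\,e^{iv\sum_jm_jz_j}\,
 \psi(x_1-vt\ez,\dots,x_N-vt\ez),\\
\mathsf A(t,x)&=A(x-vt\ez),
\end{split}
\end{equation}
with $\omega\in\R$, $\psi\in H^1$, $\|\psi\|_2=1$ and $A\in\cD$. Here $\cD$ is
the divergence free subspace of the space $D^1$ of real vector fields $A\in L^6$
with $\nabla A\in L^2$. We call \eqref{TW} a \emph{travelling ground state} if
$(\psi,A)$ minimizes the energy in the moving frame, which is the functional
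$\cE_\cN$ in \eqref{functional} below. Our main result concerns systems that
satisfy
\begin{equation}\label{N}
q_S:=\sum_{j\in S}Q_j\neq0\qquad\text{for every nonempty }S\subset\cN. \tag{N}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{N}. Then there is $v_0<1$ such that \eqref{MS} has a travelling
ground state for every $v\in(v_0,1)$. It satisfies
$e^{\gamma\max_j|x_j|}\psi\in L^2$ for some $\gamma>0$, and its energy is
strictly below that of any splitting into two infinitely separated clusters.
\end{theorem}

Condition \eqref{N} holds whenever all charges have the same sign, so the theorem
applies to $N$ electrons. It also holds for positive atomic ions, and for these
no restriction on the speed is needed.

\begin{theorem}\label{ions}
Assume that $Q_1>0$, that $Q_j<0$ for $j\geq2$, and that $q_\cN>0$. Then the
conclusions of Theorem~\ref{main} hold for every $v\in(0,1)$.
\end{theorem}

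The next result shows that $v_0$ cannot be replaced by $0$ in
Theorem~\ref{main}, and that $q_\cN=0$ cannot be allowed in Theorem~\ref{ions}.

\begin{theorem}\label{slow}
Assume that either \textup{(a)} $N\geq2$ and all charges have the same sign, or
\textup{(b)} $N=2$ and $Q_1=-Q_2$. Then there is $v_*>0$ such that \eqref{MS}
has no travelling ground state with $0<v<v_*$.
\end{theorem}

\begin{remark}
The numbers $v_0$ and $v_*$ depend on the system, and we do not compute them. We
make no claim about systems with neutral subsystems at high speed, or about the
Pauli kinetic energy. The binding of like charges is a property of the model
\eqref{MS}, in which the field is classical and the particles are
nonrelativistic.
\end{remark}

The mechanism behind Theorem~\ref{main} is the following. The magnetic force
between two distant clusters, one moving behind the other, cancels the fraction
$v^2$ of their mean Coulomb force. The field responds only to expectation values,
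so it does not cancel the interaction between the quantum fluctuations of the
clusters, and this interaction is attractive. As $v\to1$ one therefore expects
the situation treated in \cite{Lew}. There are two new obstacles. The vector
potential enters the kinetic energy, and the problem is only axially symmetric,
so the multipole forces cannot be removed by averaging over all rotations.
Moreover, at $v=1$ the field energy gives no control of $\partial_zA_\perp$, so
the usual compactness of the field is lost. We turn the second obstacle against
the first: at $v=1$, almost optimal fields can be chosen to be pure gauges outside
a slab, and then the mean interaction of clusters in disjoint slabs vanishes to
all multipole orders.

In Section~\ref{s:var} we set up the minimization problem. Sections~\ref{s:low}
and \ref{s:inf} contain the lower bounds and the basic properties of the infimum.
In Section~\ref{s:ex} we show that strict binding inequalities imply the
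existence of a minimizer. These inequalities are proved near the speed of light
in Section~\ref{s:light} and for ions in Section~\ref{s:ions}.
Section~\ref{s:slow} treats small speeds.

\section{Reduction to a Minimization Problem}\label{s:var}

Let $0<v\leq1$. The value $v=1$ is only auxiliary. For $S\subset\cN$ let $\cH_S$
be the space of $H^1$ wave functions of the particles in $S$, with the inherited
statistics. For $\psi\in\cH_S$ and $A\in D^1$ put
\begin{gather*}
T(\psi,A)=\sum_{j\in S}\frac{\|D_{j,A}\psi\|_2^2}{2m_j},\qquad
W_S=\sum_{\substack{i,j\in S\\ i<j}}\frac{Q_iQ_j}{|x_i-x_j|},\qquad
W(\psi)=\langle\psi,W_S\psi\rangle,\\
F(A)=\frac1{8\pi}\int\bigl(|\nabla_yA|^2+(1-v^2)|\partial_zA|^2\bigr),\\
h_S(A)=\sum_{j\in S}\Bigl(\frac{D_{j,A}^2}{2m_j}-vQ_jA_3(x_j)\Bigr)+W_S .
\end{gather*}
Operators are understood as quadratic forms, and $F(A,a)$ is the symmetric
bilinear form of $F$. For normalized $\psi$ we define
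\begin{equation}\label{functional}
\cE_S(\psi,A)=\langle\psi,h_S(A)\psi\rangle+F(A)
=T(\psi,A)+W(\psi)-v\int\rho_\psi A_3+F(A).
\end{equation}
For one particle this is, up to a constant, the functional of \cite{PS}. It is
continuous on $H^1\times D^1$.

Let $\lambda_S(A)$ be the infimum of $\langle\psi,h_S(A)\psi\rangle$ over
normalized $\psi\in\cH_S$. Let $\lambda_S^L(A)$ be the infimum over those $\psi$
that vanish unless all particles lie in the ball $B_L=\{|x|<L\}$. We set
\[
I_S=\inf_{A\in\cD}\bigl(\lambda_S(A)+F(A)\bigr),\qquad
I_S^L=\inf_{A\in\cD}\bigl(\lambda_S^L(A)+F(A)\bigr),\qquad
E_S=\inf\,(T+W+F).
\]
The last infimum is over normalized $\psi\in\cH_S$ and $A\in\cD$. We put
$\lambda_\emptyset=I_\emptyset=E_\emptyset=0$. Taking $A=0$ and dilating $\psi$
shows that $I_S\leq0$ and $E_S\leq0$.

With $\cJ[\psi,A]=J[\psi,A]+v\rho_\psi\ez$ we have, for $a\in D^1$,
\begin{equation}\label{expand}
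\langle\psi,h_S(A+a)\psi\rangle=\langle\psi,h_S(A)\psi\rangle
-\int\cJ[\psi,A]\cdot a+\sum_{j\in S}\frac{Q_j^2}{2m_j}\|a(x_j)\psi\|_2^2 .
\end{equation}
By the H\"older and Sobolev inequalities, $\cJ[\psi,A]\in L^1\cap L^{6/5}$.

For $v<1$ let $G$ be the convolution kernel of the Fourier multiplier
$4\pi(1-p\otimes p/p^2)/(p^2-v^2p_3^2)$. The multiplier is homogeneous of degree
$-2$ and smooth away from $0$. Hence $G$ is homogeneous of degree $-1$ and smooth
away from $0$, with bounds that are uniform for $v\leq\frac12$. For
$\cJ\in L^{6/5}$ we have $G*\cJ\in\cD$ and
\begin{equation}\label{Green}
2F(G*\cJ,a)=\int\cJ\cdot a\qquad\text{for all }a\in\cD .
\end{equation}
The multiplier of $v^2G_{33}$ equals $4\pi/p^2-4\pi(1-v^2)/(p^2-v^2p_3^2)$, so
\begin{equation}\label{G33}
v^2G_{33}(x)=\frac1{|x|}-\frac{1-v^2}{\sqrt{z^2+(1-v^2)|y|^2}} .
\end{equation}

\begin{lemma}\label{EL}
Let $0<v<1$. If $A$ minimizes $\cE_S(\psi,\cdot)$ on $\cD$, then
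$A=G*\cJ[\psi,A]$. If $(\psi,A)$ minimizes $\cE_\cN$, then \eqref{TW} solves
\eqref{MS} with $\omega=\lambda_\cN(A)+\frac12v^2\sum_jm_j$.
\end{lemma}

\begin{proof}
By \eqref{expand}, a minimizing $A$ satisfies $2F(A,a)=\int\cJ\cdot a$ for all
$a\in\cD$. So $A=G*\cJ$ by \eqref{Green}, and
$(-\Delta+v^2\partial_z^2)A=4\pi P\cJ$. This is the first equation in \eqref{MS},
because the phase $e^{iv\sum m_jz_j}$ changes the current from $J$ to $\cJ$. The
same phase changes $D_{j,A}$ into $D_{j,A}+m_jv\ez$. The second equation thus
becomes $h_\cN(A)\psi=(\omega-\frac12v^2\sum m_j)\psi$, which holds since $\psi$
is a ground state of $h_\cN(A)$.
\end{proof}

We shall often use the IMS formula \cite{CFKS}: for real bounded Lipschitz $f$,
\begin{equation}\label{IMS}
\langle f\psi,h_S(A)f\psi\rangle=\re\langle f^2\psi,h_S(A)\psi\rangle
+\sum_{j\in S}\frac1{2m_j}\bigl\||\nabla_jf|\psi\bigr\|_2^2 .
\end{equation}
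We shall also use trial functions in which two clusters occupy disjoint regions
and which have the correct statistics only within each cluster. This is allowed.
The full (anti)symmetrization of such a function is a sum of terms with disjoint
supports, so it has the same Rayleigh quotient.

\section{Lower Bounds on the Energy}\label{s:low}

Unless we say otherwise, positive constants $c$ and $C$ depend only on the
system of particles. Let $\psi$ be normalized, let $n_\psi$ be its particle
density, and write $T=T(\psi,A)$. The diamagnetic inequality \cite{LL} and the
Cauchy-Schwarz inequality give $\|\nabla\sqrt{n_\psi}\|_2^2\leq CT$. Let
$\|V\|_*\leq\|V\|_6$ denote the supremum of $\|V\|_{L^4(K)}$ over all unit cubes
$K$. Sobolev's inequality on $\R^3$, Hardy's inequality, and Sobolev's inequality
on unit cubes give, in this order,
\begin{equation}\label{basic}
\|n_\psi\|_{6/5}\leq CT^{1/4},\qquad
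\langle\psi,|W_S|\psi\rangle\leq CT^{1/2},\qquad
\int n_\psi|V|^2\leq C\|V\|_*^2(T+1).
\end{equation}
Since $\partial_zA_3=\dv A-\dv_yA_\perp$, we have for all $A\in D^1$, uniformly
in $0<v\leq1$,
\begin{equation}\label{A3}
\|A_3\|_6\leq C\|\nabla A_3\|_2\leq C\bigl(F(A)^{1/2}+\|\dv A\|_2\bigr).
\end{equation}

\begin{proposition}\label{coercive}
Let $0<v\leq1$ and $A\in\cD$. For normalized $\psi\in H^1$, of any symmetry,
\[
T-v\int\rho_\psi A_3+F\geq\tfrac12(T+F)-Cv^4
\qquad\text{and}\qquad
\cE_S(\psi,A)\geq\tfrac14(T+F)-C .
\]
\end{proposition}

\begin{proof}
By \eqref{basic}, \eqref{A3} and Young's inequality,
$v|\int\rho_\psi A_3|\leq CvT^{1/4}F^{1/2}\leq\frac12(T+F)+Cv^4$. For the second
bound we also use $|W|\leq CT^{1/2}$.
\end{proof}

Cutting off a field destroys the Coulomb gauge. The next lemma controls the
resulting error.

\begin{lemma}\label{gauge}
Let $A\in D^1$ with $\|A_3\|_6\leq M$. Then
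\begin{align}
\lambda_S(A)+F(A)&\geq I_S-C_M\|\dv A\|_2,\label{gauge1}\\
\lambda_S(A)+F(A)&\geq E_S-C_M\|A_3\|_* .\label{gauge2}
\end{align}
\end{lemma}

\begin{proof}
Since $I_S,E_S\leq0$, it suffices to consider normalized $\psi$ with
$\langle\psi,h_S(A)\psi\rangle\leq0$. These satisfy $T\leq C_M$ by \eqref{basic}.
Write $A=PA+\nabla g$. Then $\|\nabla g\|_6\leq C\|\dv A\|_2$, and
$F(PA)\leq F(A)$ because $P$ is an orthogonal projection at each frequency. The
function $\tilde\psi=e^{-i\sum Q_jg(x_j)}\psi$ lies in $\cH_S$, and
$T(\tilde\psi,PA)=T(\psi,A)$. Consequently
\[
\cE_S(\psi,A)\geq I_S-v\int\rho_\psi\,\partial_zg
\qquad\text{and}\qquad
\cE_S(\psi,A)\geq E_S-v\int\rho_\psi A_3 .
\]
The two integrals are estimated by the first and the third bound in
\eqref{basic}, respectively.
\end{proof}

\section{Properties of the Ground State Energy}\label{s:inf}

\begin{lemma}\label{sub}
For disjoint $S',S''$ we have $I_{S'\cup S''}\leq I_{S'}+I_{S''}$. Moreover,
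$I_S$ is continuous as a function of $v$ at $v=1$.
\end{lemma}

\begin{proof}
Take trial pairs for $S'$ and $S''$ with wave functions in $C_0^\infty$,
translate one of them by $R\ez$, multiply the wave functions and add the fields.
As $R\to\infty$, each field tends to $0$ in the frame of the other cluster,
weakly in $D^1$ and hence in $L^4_{\mathrm{loc}}$. So all cross terms tend to
$0$, which proves subadditivity.

Next we display the speed as a superscript. We have
\[
\cE_S^v(\psi,A)-\cE_S^1(\psi,A)=(1-v)\int\rho_\psi A_3
+\frac{1-v^2}{8\pi}\|\partial_zA\|_2^2 .
\]
For a fixed pair this tends to $0$ as $v\to1$, so $\limsup I_S^v\leq I_S^1$. For
pairs with $\cE_S^v\leq1$ it is at least $-C(1-v)$, by
Proposition~\ref{coercive}, \eqref{basic} and \eqref{A3}. Thus
$I_S^v\geq I_S^1-C(1-v)$.
\end{proof}

The following lemma says that a moving charged cluster gains energy from its own
field. For one particle it is the inequality $I_S<0$ of \cite{PS}.

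\begin{lemma}\label{trap}
Assume \eqref{N}. Then $I_S<E_S$ for all nonempty $S$ and all $0<v\leq1$.
\end{lemma}

\begin{proof}
Let $L\geq1$, and take $\chi\in C_0^\infty((-1,1)^3)$ with
$\sum_{\nu\in\mathbb Z^3}\chi(\cdot-\nu)^2=1$. For each orbit of
$(\nu_j)\in(\mathbb Z^3)^S$ under permutations of identical particles, let
$\Xi\geq0$ be the function whose square is the sum of
$\prod_j\chi(x_j/L-\nu_j)^2$ over the orbit. These functions are symmetric in
identical particles, $\sum\Xi^2=1$, and $\sum|\nabla\Xi|^2\leq CL^{-2}$. Applying
\eqref{IMS} to an almost minimizing pair for $E_S$, we find a normalized
$\psi\in\cH_S$, a field $A\in\cD$ and cubes $K_j$ of side $2L$ such that
\[
T(\psi,A)+W(\psi)+F(A)\leq E_S+CL^{-2},
\]
and such that $x_j\in K_j$ on the support of $\psi$, up to a permutation of
identical particles.

Let $U$ be a connected component of the open $L$-neighbourhood of $\bigcup K_j$,
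let $x_0\in U$, and let $S'=\{j:K_j\subset U\}$. The diameter of $U$ is at most
$CL$. Choose $\theta\in C_0^\infty(U)$ equal to $1$ near the cubes in $U$, with
$|\nabla^k\theta|\leq CL^{-k}$ for $k\leq2$, and put
$a=\frac12\curl(\theta\,\ez\times(x-x_0))\in\cD$. Then $F(a)\leq CL$. Also,
$a=\ez$ on the cubes in $U$ and $a=0$ on the other cubes. On all the cubes we
thus have $a=\nabla g$ with $g=\theta z$. For $s\in\R$ it follows that
\begin{multline*}
\cE_S\bigl(e^{is\sum Q_jg(x_j)}\psi,A+sa\bigr)
=T(\psi,A)+W(\psi)+F(A)-svq_{S'}+s^2F(a)\\
+\Bigl[2sF(A,a)-v\int\rho_\psi A_3\Bigr].
\end{multline*}
Replacing $(\psi,A)$ by $(\overline\psi,-A)$ changes the sign of the bracket and
leaves the other terms unchanged. So we may assume that the bracket is
nonpositive. Optimizing in $s$ and using \eqref{N}, we get
$I_S\leq E_S+CL^{-2}-cv^2L^{-1}$. Now take $L$ large.
\end{proof}

\begin{definition}
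A nonempty set $S$ is \emph{bound} at speed $v$ if
$I_S<I_{S'}+I_{S\setminus S'}$ whenever $\emptyset\neq S'\subsetneq S$. In
particular, a single particle is bound.
\end{definition}

\section{Existence of a Ground State}\label{s:ex}

In this section we assume \eqref{N}, fix $0<v\leq1$, and fix a set $S$ that is
bound at speed $v$. Constants may depend on $v$. The argument is of
concentration-compactness type \cite{Lio}. We apply it to the field only, since
for a fixed field the problem for $\psi$ is linear.

Let $Z_r=\{|y|<r,\ |z|<r\}$. For $r\geq1$ put $r_\ell=8^\ell r$, where
$0\leq\ell\leq N$. For $S'\subset S$ we write $S''=S\setminus S'$.

\begin{lemma}\label{partition}
Every $\psi\in\cH_S$ gives rise to $H^1$ functions $\psi_{\ell,S'}$, for
$0\leq\ell\leq N$ and $S'\subset S$, with $\sum|\psi_{\ell,S'}|^2=|\psi|^2$ and
the following properties. The function $\psi_{\ell,S'}$ has the correct
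statistics within $S'$ and within $S''$. It vanishes unless $x_j\in Z_{r_\ell}$
for $j\in S'$ and $x_j\notin Z_{2r_\ell}$ for $j\in S''$. For all $A\in D^1$,
\[
\langle\psi,h_S(A)\psi\rangle\geq\sum_{\ell,S'}
\bigl\langle\psi_{\ell,S'},(h_{S'}(A)+h_{S''}(A))\psi_{\ell,S'}\bigr\rangle
-Cr^{-1}\|\psi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Choose $0\leq\omega_\ell\leq1$ with $|\nabla\omega_\ell|\leq C/r$, vanishing on
$Z_{2r_\ell}\setminus Z_{r_\ell}$ and equal to $1$ outside the shell
$Z_{4r_\ell}\setminus Z_{r_\ell/2}$. These $N+1$ shells are disjoint, so in any
configuration one of them is empty. Hence at every point at least one of the
functions $w_\ell=\prod_j\omega_\ell(x_j)$ equals $1$. Apply \eqref{IMS} with
$f_\ell=w_\ell/(\sum_kw_k^2)^{1/2}$, and split $f_\ell\psi$ according to the set
$S'$ of particles in $Z_{r_\ell}$. The localization error is $O(r^{-2})$, and the
Coulomb interaction between $S'$ and $S''$ is $O(r^{-1})$.
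\end{proof}

\subsection*{Concentration of the Field}

We call $A\in\cD$ \emph{$(\varepsilon,r)$-concentrated} if there is
$\Ao\in D^1$ with $\Ao=A$ outside $Z_r$ and
$F(\Ao)+\|\dv\Ao\|_2^2\leq\varepsilon^2$. The device of cutting the field in a
shell where it is small, and then restoring the Coulomb gauge, is taken from
\cite{PS}. At $v=1$ we must first subtract a plane wave, because $F$ does not
control the size of $A_\perp$.

\begin{proposition}\label{conc}
Let $A_k\in\cD$ satisfy $\lambda_S(A_k)+F(A_k)\to I_S$. After translating the
$A_k$ and passing to a subsequence, the following holds. For every
$\varepsilon>0$ there is $r$ such that $A_k$ is $(\varepsilon,r)$-concentrated
for all large $k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{coercive} and \eqref{A3}, $F(A_k)$ and $\|A_{k,3}\|_6$ are
bounded. By \eqref{gauge2} and Lemma~\ref{trap}, $\|A_{k,3}\|_*$ stays away from
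$0$ for large $k$. After translations we may therefore assume that
\begin{equation}\label{nonvanish}
\|A_{k,3}\|_{L^4([0,1]^3)}\geq c .
\end{equation}
Let $\mu_k=|A_k|^6\,dx$ if $v<1$, and
$\mu_k=(|\nabla_yA_k|^2+|A_{k,3}|^6)\,dx$ if $v=1$. These measures have bounded
mass, so we may assume that they converge vaguely to a finite measure. We write
$o(1)$ for quantities that tend to $0$ when we take first $\limsup_{k\to\infty}$
and then $r\to\infty$. Then
$\mu_k(\overline{Z_{2r_\ell}}\setminus Z_{r_\ell})=o(1)$ for every $\ell$.

We now cut $A=A_k$ at the radius $R=r_\ell$. Let
$\eta(x)=\theta(|y|/R)\theta(|z|/R)$, where $0\leq\theta\leq1$ is smooth, equal
to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. If $v<1$, put $a=0$. If
$v=1$, let $a(z)$ be the mean of $(A_\perp(\cdot,z),0)$ over the annulus
$R<|y|<2R$, so that $a\in H^1_{\mathrm{loc}}(\R)$. Discs in the plane have zero
capacity with respect to the Dirichlet integral. So there is
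$\kappa\in C_0^\infty(\R^2)$ that equals $1$ for $|y|\leq2R$ and satisfies
$\|\nabla\kappa\|_{L^2(\R^2)}\|a\|_{L^2(-2R,2R)}\leq1/k$. Define
\[
\Ai=\eta(A-a)+\kappa(y)\theta(|z|/R)\,a(z),\qquad \Ao=A-\eta(A-a).
\]
Both fields lie in $D^1$, and their third components are $\eta A_3$ and
$(1-\eta)A_3$. We have $\Ai=A$ on $Z_R$ and $\Ao=A$ outside $Z_{2R}$.

If $v<1$, H\"older's inequality gives $\|\nabla\eta\otimes A\|_2=o(1)$, because
$\|\nabla\eta\|_3\leq C$. If $v=1$, it gives $\|A_3\nabla\eta\|_2=o(1)$, and
Poincar\'e's inequality on the annulus, for each fixed $z$, gives
$\|\nabla_y\eta\otimes(A_\perp-a)\|_2=o(1)$. In the latter case the remaining
term $\partial_z\eta\,(A_\perp-a)$ occurs neither in $F$ nor in the divergence.
Since $\dv A=\dv a=0$ and $\eta^2+(1-\eta)^2\leq1$, we obtain in both cases
\begin{equation}\label{split}
\|\dv\Ai\|_2+\|\dv\Ao\|_2=o(1),\qquad F(\Ai)+F(\Ao)\leq F(A)+o(1).
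\end{equation}
By \eqref{nonvanish} and \eqref{A3} we also have $F(\Ai)\geq c-o(1)$.

By Lemma~\ref{partition} there are $\ell$ and $S'$, depending on $k$ and $r$,
such that the fields cut at $r_\ell$ satisfy
$\lambda_S(A)\geq\lambda_{S'}(\Ai)+\lambda_{S''}(\Ao)-C/r$. With \eqref{split}
this gives
\[
I_S\geq\bigl[\lambda_{S'}(\Ai)+F(\Ai)\bigr]
+\bigl[\lambda_{S''}(\Ao)+F(\Ao)\bigr]-o(1).
\]
We apply \eqref{gauge1} to the brackets. If $S'$ and $S''$ are both nonempty, we
get $I_S\geq I_{S'}+I_{S''}-o(1)$. If $S'=\emptyset$, we get
$I_S\geq c+I_S-o(1)$. Both are impossible when $r$ is large and $k$ is large
depending on $r$. Hence $S''=\emptyset$, and then $F(\Ao)=o(1)$. Since $\Ao=A$
outside $Z_{2r_N}$, the proposition follows.
\end{proof}

\subsection*{Localization of the Particles}

We write $|X|=\max_{j\in S}|x_j|$. The next proof uses exponential weights in the
manner of Agmon \cite{Agm}.

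\begin{lemma}\label{decay}
There are $\varepsilon_0,\gamma>0$ with the following property. Let $A\in\cD$ be
$(\varepsilon_0,r)$-concentrated, with $\lambda_S(A)+F(A)\leq I_S+\varepsilon_0$.
Then $h_S(A)$ has a ground state $\psi\in\cH_S$ with $e^{\gamma|X|}\psi\in L^2$,
and
\[
\lambda_S^L(A)\leq\lambda_S(A)+C_re^{-\gamma L}\qquad\text{for }L\geq C_r,
\]
where $C_r$ does not depend on $A$.
\end{lemma}

\begin{proof}
Let $\beta>0$ be the minimum of $E_{S''}-I_{S''}$ over all nonempty
$S''\subset S$. We may assume that $r$ is large. Suppose that $\varphi\in\cH_S$
vanishes for $|X|\leq R:=2r_N$. Then only pieces with $S''\neq\emptyset$ occur in
Lemma~\ref{partition}, and the particles in $S''$ see the field $\Ao$. By
\eqref{gauge2} and \eqref{A3},
$\lambda_{S''}(\Ao)\geq I_{S''}+\beta-C\varepsilon_0$. Also
$\lambda_{S'}(A)\geq I_{S'}-F(A)$. By subadditivity, for small $\varepsilon_0$
and large $r$,
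\begin{equation}\label{persson}
\langle\varphi,h_S(A)\varphi\rangle
\geq\bigl(I_S-F(A)+\beta-C\varepsilon_0-C/r\bigr)\|\varphi\|_2^2
\geq\bigl(\lambda_S(A)+\tfrac\beta2\bigr)\|\varphi\|_2^2 .
\end{equation}

Let $\psi_M$ be a normalized minimizer for $\lambda_S^M(A)$, which exists by
Rellich's theorem. Since $\lambda_S^M(A)\to\lambda_S(A)$ as $M\to\infty$, we may
assume that $\lambda_S^M(A)\leq\lambda_S(A)+\beta/4$. Put $m_*=\min_jm_j$,
$\gamma^2=m_*\beta/8$ and $f=\min\{1,(|X|-R)_+\}e^{\gamma|X|}$. By
\eqref{persson}, \eqref{IMS} and the eigenvalue equation,
\[
\tfrac\beta4\|f\psi_M\|_2^2\leq\frac1{2m_*}\bigl\||\nabla f|\psi_M\bigr\|_2^2
\leq\tfrac\beta8\|f\psi_M\|_2^2+m_*^{-1}e^{2\gamma(R+1)} .
\]
Thus $\|e^{\gamma|X|}\psi_M\|_2\leq C_r$. Using \eqref{IMS} once more, with
$f=\min\{1,(L-|X|)_+\}$, we get
$\lambda_S^L(A)\leq\lambda_S^M(A)+C_re^{-2\gamma L}$ for $L\geq C_r$. Now let
$M\to\infty$. The $\psi_M$ are bounded in $H^1$ and decay uniformly. So a
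subsequence converges in $L^2$, and weakly in $H^1$, to the required ground
state.
\end{proof}

\subsection*{Passing to the Limit}

\begin{theorem}\label{exist}
Assume \eqref{N}, and let $S$ be bound at speed $v\in(0,1]$. Then there are
$C,\gamma>0$ such that
\begin{equation}\label{confine}
I_S^L\leq I_S+Ce^{-\gamma L}\qquad\text{for all large }L .
\end{equation}
If $v<1$, then $\cE_S$ has a minimizer $(\psi,A)$ with
$e^{\gamma|X|}\psi\in L^2$.
\end{theorem}

\begin{proof}
Take $A_k$ as in Proposition~\ref{conc}. For one fixed $r$, Lemma~\ref{decay}
applies to $A_k$ for all large $k$. Hence, for large $L$,
\[
\limsup_{k\to\infty}\bigl(\lambda_S^L(A_k)+F(A_k)\bigr)\leq I_S+Ce^{-\gamma L},
\]
which proves \eqref{confine}. If $v<1$, the $A_k$ are bounded in $D^1$. A
subsequence converges to some $A\in\cD$, weakly in $D^1$ and strongly in
$L^4(B_L)$ for every $L$. By \eqref{expand} and \eqref{basic},
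$\lambda_S^L(A_k)\to\lambda_S^L(A)$. As $F$ is weakly lower semicontinuous, we
get $\lambda_S(A)+F(A)\leq I_S+Ce^{-\gamma L}$ for all large $L$. Therefore
$\lambda_S(A)+F(A)=I_S$. The choice $\Ao=(1-\eta)A$, with $\eta$ as above and $R$
large, shows that $A$ is $(\varepsilon_0,2R)$-concentrated. Lemma~\ref{decay} now
provides $\psi$.
\end{proof}

\section{Binding at the Speed of Light}\label{s:light}

In this section $v=1$. For $A\in\cD$ let $b=\partial_1A_2-\partial_2A_1$. We have
$\|\nabla_yA_\perp\|_2^2=\|\dv_yA_\perp\|_2^2+\|b\|_2^2$ and
$\dv_yA_\perp=-\partial_zA_3$. Therefore
\begin{equation}\label{F1}
8\pi F(A)=\|\nabla A_3\|_2^2+\|b\|_2^2 .
\end{equation}
We shall use $A_3$ and $b$ as coordinates for the field. For $0<\tau<1$ let
$\Pi_\tau$ be the Fourier projection onto $\tau\leq|p_y|\leq1/\tau$. It acts only
in the variable $y$, so it preserves supports in $z$. On its range, $\nabla_y$
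and $\Delta_y^{-1}$ are bounded. For $\phi\in H^2$ and $b\in H^1$ in this range
put
\[
\mathbf A[\phi,b]=\bigl(-\nabla_y\Delta_y^{-1}\partial_z\phi
+\nabla_y^\perp\Delta_y^{-1}b,\ \phi\bigr),\qquad
\nabla_y^\perp=(-\partial_2,\partial_1).
\]
This field lies in $\cD$, and its coordinates are $\phi$ and $b$. Its key
property is the following. On an open set of the form $\R^2\times\mathcal I$,
\begin{equation}\label{pure}
\Delta\phi=0\ \text{ and }\ b=0\qquad\Longrightarrow\qquad
\mathbf A[\phi,b]=\nabla g,\quad g=-\Delta_y^{-1}\partial_z\phi .
\end{equation}
Indeed, $\partial_zg=-\Delta_y^{-1}\partial_z^2\phi=\phi$ there. The function $g$
is harmonic, and hence smooth, on that set.

\subsection*{Confining the Field to a Slab}

\begin{lemma}\label{normal}
Let $S\neq\emptyset$, $L\geq1$ and $0<\delta\leq1$. There are a normalized
$\psi\in\cH_S$, with all particles in $B_L$, and a field
$A=\mathbf A[\phi+u,b]$ such that $\cE_S(\psi,A)\leq I_S^L+\delta$ and
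\begin{itemize}
\item[\textup{(i)}] $u$ and $b$ vanish for $|z|\geq L+1$;
\item[\textup{(ii)}] $\phi$ is harmonic for $|z|>L$, and
$\|\nabla(\phi-\Phi)\|_2\leq\delta$, where $\Phi=\rho_\psi*|x|^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By density there is a pair $(\psi',A')$ with
$\cE_S(\psi',A')\leq I_S^L+\delta/2$, where $\psi'\in C_0^\infty(B_L^S)$ and the
Fourier transform of $A'$ has compact support in $\{p_y\neq0\}$. Put
$\rho=\rho_{\psi'}$ and $\Phi=\rho*|x|^{-1}$. For small $\tau$ we have
$A'=\mathbf A[\phi',b']$, with $\phi'$ and $b'$ in the range of $\Pi=\Pi_\tau$.
The function $\phi=\Pi\Phi$ solves $-\Delta\phi=4\pi\Pi\rho$, so it satisfies
(ii) for small $\tau$. All of $\phi$, $\phi'$ and $b'$ lie in every Sobolev space
$H^s$. For every $\zeta\in H^1$ in the range of $\Pi$,
\begin{equation}\label{square}
-\int\rho\zeta+\frac1{8\pi}\|\nabla\zeta\|_2^2
=\frac1{8\pi}\bigl(\|\nabla(\zeta-\phi)\|_2^2-\|\nabla\phi\|_2^2\bigr).
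\end{equation}

Let $\Sigma=\{|z|<L+1\}$. On the range of $\Pi$, the Dirichlet norm is equivalent
to the $H^1$ norm. Let $u'$ be the orthogonal projection of $\phi'-\phi$, for the
Dirichlet inner product, onto the functions in $H_0^1(\Sigma)$ that lie in the
range of $\Pi$. Then $\|\nabla u'\|_2\leq\|\nabla(\phi'-\phi)\|_2$. The
difference $w=\phi'-\phi-u'$ is orthogonal to $\Pi\zeta$, and hence to $\zeta$,
for each $\zeta\in C_0^\infty(\Sigma)$. So $w$ is harmonic in $\Sigma$. In
particular $\partial_z^2u'=\Delta(\phi'-\phi)-\Delta_yu'$ lies in $L^2(\Sigma)$,
and $u'\in H^2(\Sigma)$.

By Hardy's inequality in $z$ there is $\vartheta\in C_0^\infty(-L-1,L+1)$, with
$0\leq\vartheta\leq1$ and $\vartheta=1$ near $[-L,L]$, such that
$\|\nabla(\vartheta u')\|_2^2\leq\|\nabla u'\|_2^2+\delta$. Put $u=\vartheta u'$,
$b=\vartheta b'$ and $A=\mathbf A[\phi+u,b]$. Then (i) holds. By \eqref{F1} and
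\eqref{square},
\[
-\int\rho A_3+F(A)\leq-\int\rho A_3'+F(A')+\frac\delta{8\pi}.
\]
On an open slab containing $\overline{B_L}$ we have $\phi'-\phi-u=w$ and
$b'-b=0$. So $A'-A=\nabla g$ there, by \eqref{pure}. The function
$\psi=e^{-i\sum Q_jg(x_j)}\psi'$ has the same modulus as $\psi'$, and
$T(\psi,A)=T(\psi',A')$. This proves the lemma.
\end{proof}

\subsection*{The Attraction between Two Clusters}

We now correlate the charge fluctuations of two clusters. That such correlations
lower the energy is the idea behind the van der Waals bounds in \cite{LT,Lew}. We
do not need the optimal power of the distance, because the competing error
\eqref{confine} is exponentially small.

\begin{proposition}\label{vdW}
Let $v=1$, and let $S_1,S_2$ be disjoint and nonempty. Then for all $L\geq1$,
\[
I_{S_1\cup S_2}\leq I_{S_1}^L+I_{S_2}^L-cL^{-8}.
\]
\end{proposition}

\begin{proof}
For $\nu=1,2$ take $\psi_\nu$ and
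$A^\nu=\mathbf A[\phi_\nu+u_\nu,b_\nu]$ from Lemma~\ref{normal}, with charge
densities $\rho_\nu$ and Coulomb potentials $\Phi_\nu$. Translate the second pair
by $10L\ez$, and call the two balls $B^1$ and $B^2$. Since
$I_{S_\nu}^L$ is nonincreasing in $L$, Proposition~\ref{coercive} shows that
$T(\psi_\nu,A^\nu)+F(A^\nu)\leq C$, uniformly in $L$ and $\delta$.

Consider the field $A^1+A^2$. The slabs of the two clusters are disjoint, and
each $\phi_\nu$ is harmonic in the slab of the other cluster. By \eqref{F1},
\[
F(A^1+A^2)=F(A^1)+F(A^2)+\frac1{4\pi}\int\nabla\phi_1\cdot\nabla\phi_2 .
\]
By \eqref{pure}, $A^1$ is a gradient on $B^2$, where its third component is
$\phi_1$. The same holds with the clusters interchanged. A change of phase thus
removes the field of each cluster from the kinetic energy of the other.

Let $\varphi_0=\psi_1\otimes\psi_2$ and $\varphi=f\varphi_0$, where $f$ is smooth
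on the closure of $\Omega=(B^1)^{S_1}\times(B^2)^{S_2}$, symmetric in identical
particles within each cluster, and $0\leq f\leq2$. We use $\varphi$, with the
above change of phase, as a trial function. Replacing $\phi_\nu$ by $\Phi_\nu$
costs $O(\delta)$, by (ii) and \eqref{basic}. We obtain
\begin{equation}\label{trial}
\bigl(I_{S_1\cup S_2}-I_{S_1}^L-I_{S_2}^L\bigr)\|\varphi\|_2^2
\leq\langle\varphi,(\mathcal K+V)\varphi\rangle+C\delta,
\end{equation}
where
\begin{align*}
\mathcal K&=\sum_{\nu=1,2}\bigl(h_{S_\nu}(A^\nu)+F(A^\nu)-I_{S_\nu}^L\bigr),\\
V&=\sum_{i\in S_1,\,j\in S_2}\frac{Q_iQ_j}{|x_i-x_j|}
-\sum_{i\in S_1}Q_i\Phi_2(x_i)-\sum_{j\in S_2}Q_j\Phi_1(x_j)+\int\rho_1\Phi_2 .
\end{align*}
The form $\mathcal K$ is nonnegative on functions in $H_0^1(\Omega)$ with the
correct statistics in each cluster, and
$\langle\varphi_0,\mathcal K\varphi_0\rangle\leq2\delta$. The function $V$ is
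smooth on $\overline\Omega$, with $|V|\leq CL^{-1}$ and
$|\nabla V|\leq CL^{-2}$. Each of its four terms has expectation
$\pm\int\rho_1\Phi_2$ in $\varphi_0$, so
\[
\langle\varphi_0,V\varphi_0\rangle=0 .
\]

We claim that $\sigma:=\|V\varphi_0\|_2\geq cL^{-3}$. Fix $i\in S_1$ and
$j\in S_2$. On $\Omega$ we have $|z_i-z_j|\geq8L$, $|y_i-y_j|\leq2L$ and
$|x_i-x_j|\leq12L$. Hence
\[
\partial_{z_i}\partial_{z_j}V
=-Q_iQ_j\frac{2(z_i-z_j)^2-|y_i-y_j|^2}{|x_i-x_j|^5}
\]
has constant sign and modulus at least $cL^{-3}$. We integrate by parts twice and
use $|\partial_{z_i}|\psi_1|^2|\leq2|\psi_1||D_{i,A^1}\psi_1|$, together with the
same bound for $\psi_2$. This gives
\[
cL^{-3}\leq\Bigl|\int_\Omega V\,\partial_{z_i}|\psi_1|^2\,
\partial_{z_j}|\psi_2|^2\Bigr|
\leq4\sigma\|D_{i,A^1}\psi_1\|_2\|D_{j,A^2}\psi_2\|_2\leq C\sigma,
\]
as claimed.

Choose $f=1-tV$ with $t=c_1L^{-2}$, where $c_1$ is so small that $|tV|\leq1$.
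Then $1\leq\|\varphi\|_2^2\leq2$ and
\[
\langle\varphi,V\varphi\rangle
=-2t\sigma^2+t^2\langle\varphi_0,V^3\varphi_0\rangle\leq-t\sigma^2 .
\]
By \eqref{basic} and \eqref{A3} we have
$\langle f^2\varphi_0,\mathcal Kf^2\varphi_0\rangle\leq C$, since $f$ and
$\nabla f$ are bounded. Thus \eqref{IMS} and the Cauchy-Schwarz inequality for
$\mathcal K$ give
\[
\langle\varphi,\mathcal K\varphi\rangle
\leq\re\langle f^2\varphi_0,\mathcal K\varphi_0\rangle+Ct^2L^{-4}
\leq C\sqrt\delta+Ct^2L^{-4}.
\]
The right hand side of \eqref{trial} is therefore at most
$-c_1(c-Cc_1)L^{-8}+C\sqrt\delta$. We fix $c_1$ small and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $|S|$ that every nonempty $S$ is bound at $v=1$. This is
trivial for $|S|=1$. Let $S$ be the disjoint union of nonempty sets $S_1$ and
$S_2$. These are bound by the induction hypothesis. By Proposition~\ref{vdW} and
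\eqref{confine}, for large $L$,
\[
I_S\leq I_{S_1}+I_{S_2}+Ce^{-\gamma L}-cL^{-8}<I_{S_1}+I_{S_2}.
\]
In particular $\cN$ is bound at $v=1$. This is a finite set of strict
inequalities, so by Lemma~\ref{sub} it persists for $v$ in an interval
$(v_0,1)$. For such $v$, Theorem~\ref{exist} and Lemma~\ref{EL} give the
travelling ground state.
\end{proof}

\section{Binding of Positive Ions}\label{s:ions}

In this section $0<v<1$ is fixed, and constants may depend on $v$.
Theorem~\ref{ions} is a counterpart of Zhislin's theorem \cite{Zhi}. It rests on
the fact that the magnetic force cancels only a part of the Coulomb attraction.

\begin{lemma}\label{opposite}
Assume \eqref{N}. If $S_1$ and $S_2$ are disjoint and bound, and
$q_{S_1}q_{S_2}<0$, then $I_{S_1\cup S_2}<I_{S_1}+I_{S_2}$.
\end{lemma}

\begin{proof}
The infimum $I_{S_\nu}^L$ is attained at some pair $(\psi_\nu,A^\nu)$. Indeed,
minimizing sequences are bounded in $H_0^1\times D^1$, and Rellich's theorem and
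weak lower semicontinuity apply. By Lemma~\ref{EL}, $A^\nu=G*\cJ_\nu$ with
$\cJ_\nu=\cJ[\psi_\nu,A^\nu]$. This current is supported in $\overline{B_L}$, and
$\|\cJ_\nu\|_1\leq C$ for $L\geq1$ by Proposition~\ref{coercive}. The variations
$e^{i\xi\cdot\sum Q_jx_j}\psi_\nu$ with $\xi\in\R^3$ show that
$\int J[\psi_\nu,A^\nu]=0$. Hence $\int\cJ_\nu=vq_{S_\nu}\ez$.

Let $L\geq4$, and translate the second pair by $R\ez$ with $R=L^2$. Each field is
then $O(R^{-1})$ on the ball of the other cluster. By \eqref{Green},
$2F(A^1,A^2)=\int\cJ_1\cdot A^2=\int\cJ_2\cdot A^1$. We use the trial pair
$(\psi_1\otimes\psi_2,A^1+A^2)$. By \eqref{expand} and then \eqref{G33},
\begin{align*}
I_{S_1\cup S_2}-I_{S_1}^L-I_{S_2}^L
&\leq\iint\frac{\rho_{\psi_1}(x)\rho_{\psi_2}(x')}{|x-x'|}
-\iint\cJ_1(x)\cdot G(x-x')\cJ_2(x')+CR^{-2}\\
&\leq(1-v^2)\frac{q_{S_1}q_{S_2}}{R}+CLR^{-2}.
\end{align*}
The last line is at most $-cL^{-2}$ for large $L$, so \eqref{confine} finishes
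the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ions}]
A nonempty set has positive charge if it contains the particle $1$, and negative
charge otherwise. So \eqref{N} holds. We show by induction on $|S|$ that every
$S$ containing $1$ is bound. Let $S$ be the disjoint union of $S_1\ni1$ and
$S_2\neq\emptyset$. Then $S_1$ is bound by the induction hypothesis. By splitting
$S_2$ repeatedly as long as equality holds in Lemma~\ref{sub}, we find a
partition of $S_2$ into bound sets $U_1,\dots,U_k$ with
$I_{S_2}=\sum_iI_{U_i}$. By Lemmas~\ref{sub} and \ref{opposite},
\[
I_S\leq I_{S_1\cup U_1}+\sum_{i\geq2}I_{U_i}<I_{S_1}+I_{S_2}.
\]
Thus $\cN$ is bound, and Theorem~\ref{exist} and Lemma~\ref{EL} apply.
\end{proof}

\section{Absence of Ground States at Small Speeds}\label{s:slow}

Here $0<v\leq\frac12$, and constants do not depend on $v$. We write $h_j$ and
$I_j$ for $h_{\{j\}}$ and $I_{\{j\}}$. The localization in the interparticle
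distance used for part (a) of Theorem~\ref{slow} follows the strategy of
\cite{FLST}.

\begin{lemma}\label{cubes}
Let $K_1,\dots,K_N$ be cubes at mutual distances at least $s\geq1$, and let
$A\in\cD$. On $H_0^1(K_1\times\dots\times K_N)$ we have
\[
\sum_jh_j(A)+F(A)\geq\sum_jI_j-Cv^2s^{-1}.
\]
\end{lemma}

\begin{proof}
The operator is a sum of one-particle operators. So it suffices to bound
$\mathcal F(A)=\sum_j\langle u_j,h_j(A)u_j\rangle+F(A)$ for normalized
$u_j\in H_0^1(K_j)$. The function $\mathcal F$ is continuous, convex and coercive
on $\cD$, so we may take $A$ to be its minimizer. As $\sum I_j\leq0$, we may
assume that $\mathcal F(A)\leq0$. Proposition~\ref{coercive} then gives
$T(u_j,A)\leq Cv^4$. Hence the currents $\cJ_j=\cJ[u_j,A]$ satisfy
$\|\cJ_j\|_1\leq Cv$. As in Lemma~\ref{EL}, $A=\sum_jA^j$ with $A^j=G*\cJ_j$. The
field $a^j=A-A^j$ satisfies $|a^j|\leq Cv/s$ on $K_j$. By \eqref{expand} and
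\eqref{Green},
\[
\sum_jI_j\leq\sum_j\cE_{\{j\}}(u_j,A^j)
\leq\mathcal F(A)+\frac12\sum_j\int\cJ_j\cdot a^j+\frac{Cv^2}{s^2}
\leq\mathcal F(A)+\frac{Cv^2}{s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
(a) Let $d=\min_{i<j}|x_i-x_j|$, so that $W_\cN\geq c/d$. Fix $s_0\geq4$ and put
$s_k=2^ks_0$. Choose a partition of unity $\sum_{k\geq0}\xi_k(d)^2=1$ such that
$\xi_0$ is supported in $d\leq s_1$, $\xi_k$ is supported in
$s_{k-1}\leq d\leq s_{k+1}$ for $k\geq1$, and $|\xi_k'|\leq C/s_k$. By
\eqref{IMS}, the localization error on the support of $\xi_k$ is at most
$Cs_k^{-2}$. On the support of $\xi_0$, Proposition~\ref{coercive} gives
$h_\cN(A)+F(A)\geq c/s_0-Cv^4$.

For $k\geq1$ we further localize each particle in cubes of diameter $s_k/8$, at a
cost $Cs_k^{-2}$. Whenever a product of such cubes meets the support of $\xi_k$,
the cubes are at mutual distances at least $s_k/4$. So Lemma~\ref{cubes} applies.
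Altogether, for every normalized $\psi$ and every $A\in\cD$,
\[
\cE_\cN(\psi,A)\geq\sum_jI_j+\sum_{k\geq0}
\Bigl(\frac{c-Cv^2}{s_k}-\frac C{s_k^2}-Cv^4\delta_{k,0}\Bigr)\|\xi_k\psi\|_2^2 .
\]
We take $s_0$ large and then $v$ small, so that every coefficient is positive.
Then $\cE_\cN(\psi,A)>\sum_jI_j\geq I_\cN$. Hence the infimum is not attained.

(b) Let $H_0=h_\cN(0)$. Let $e_0$ be the bottom of its spectrum, and let $\chi$
be the normalized ground state of the relative motion. Clearly
$I_\cN\leq e_0$. Suppose that $\cE_\cN(\psi,A)\leq e_0$, and put
$\varphi=|\psi|$. By Proposition~\ref{coercive} and the diamagnetic inequality,
$\|\varphi\|_{H^1}\leq C$. Write $\varphi=\varphi_0+\varphi_\perp$, where
$\varphi_0=u(x_{\mathrm{cm}})\chi(x_1-x_2)$ is the projection onto $\chi$ and
$x_{\mathrm{cm}}$ is the centre of mass. The spectral gap of the relative motion
gives
\[
\beta:=\langle\varphi,H_0\varphi\rangle-e_0
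\geq c\bigl(\|\nabla u\|_2^2+\|\varphi_\perp\|_{H^1}^2\bigr)>0 .
\]
Since $Q_1=-Q_2$, the density $\rho_{\varphi_0}$ is the convolution of $u^2$ with
a fixed signed measure of total mass zero and finite first moment. Therefore
\[
\|\rho_{\varphi_0}\|_{\dot H^{-1}}\leq C\|u\|_4^2
\leq C\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}\leq C\|\nabla u\|_2 .
\]
Moreover,
$|\rho_\varphi-\rho_{\varphi_0}|\leq
C(\sqrt{n_{\varphi_0}n_{\varphi_\perp}}+n_{\varphi_\perp})$, so
$\|\rho_\varphi-\rho_{\varphi_0}\|_{6/5}\leq C\|\varphi_\perp\|_{H^1}$. As
$L^{6/5}$ embeds in $\dot H^{-1}$, we get
$\|\rho_\psi\|_{\dot H^{-1}}^2\leq C\beta$. The diamagnetic inequality and
\eqref{A3} now give
\[
\cE_\cN(\psi,A)\geq e_0+\beta-Cv\sqrt\beta\,\|\nabla A_3\|_2
+c\|\nabla A_3\|_2^2\geq e_0+(1-Cv^2)\beta .
\]
For small $v$ this contradicts $\cE_\cN(\psi,A)\leq e_0$. Hence
$\cE_\cN>e_0\geq I_\cN$ everywhere, and there is no minimizer.
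\end{proof}

\end{document}
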